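\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\SiKh}{\Sigma Kh}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bfv}{\mathbf v}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}

\title{Oriented states and the deformed Asaeda--Przytycki--Sikora homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Xie, and Zhang constructed a deformation of Asaeda--Przytycki--Sikora homology and showed that, in genus zero, it detects knots embedded in the surface. We give simpler proofs of both results. With a second parameter added, every band map sends an oriented state to a multiple of an oriented state. This gives $d^2=0$ on all surfaces at once. It also replaces the computation of instanton cobordism maps in the detection theorem by a combinatorial argument.
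\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki, and Sikora \cite{APS} extended Khovanov homology \cite{Kh} to links in thickened surfaces, and Winkeler \cite{Win} found a different extension for punctured disks. Li, Xie, and Zhang \cite{LXZ23} placed both in a family $\SiKh_\lambda$, defined for every oriented surface $\Sigma$. They proved that $\SiKh_\lambda$ is a link invariant. They also proved that, in genus zero, $\SiKh_1(L;\bZ/2)$ has rank at least two, with equality exactly when $L$ is isotopic to a simple closed curve in $\Sigma$.

In \cite{LXZ23}, the identity $d^2=0$ is proved by filtrations in genus zero, by a classification of eight configurations in genus one, and by reduction to these cases in general. The detection theorem is proved by identifying a page of the Kronheimer--Mrowka spectral sequence \cite{KM}, up to powers of $i$. That identification needs the study of instanton cobordism maps in \cite[Sections 4--6]{LXZ22}, and two further lemmas about constants left undetermined there.

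We replace both arguments by one description of the band maps, Lemma \ref{lem_model}. A state is an orientation of the curves, and a band multiplies it by a weight that depends on the side on which the band lies. Commutativity of band maps then becomes commutativity of scalars. The same states describe the Khovanov complex of the tangle obtained by running a strand through each hole of a planar surface. As a result, $\SiKh_1$ bounds the annular Khovanov homology of the closure of this tangle in its extreme grading, and no instanton cobordism map has to be computed.

The detection theorem contains the unknot detection theorem of \cite{KM}, and our proof still uses gauge theory. We quote three earlier results, stated in Section \ref{subsec_proof}, and do not reprove them. All three are also used in \cite{LXZ23}, and none concerns $\SiKh_\lambda$. One of them is the classification in \cite{LXZ22} of links with minimal sutured instanton homology.

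The basis of orientations is due to Lee \cite{Lee}; see also Rasmussen \cite{Ras} and Turner \cite{Tur}. Akhmechet \cite{Akh} uses related bases for essential circles in the annulus. The closest precedent for our tangle argument is Yang's spectral sequence \cite{Yang}, which adds the axis to an annular link. The idea of bounding sutured instanton homology through an annular closure appears in \cite[Section 6]{LXZ23}, where it is applied to one particular knot.

Section \ref{sec_notation} fixes notation. Sections \ref{sec_band} and \ref{sec_comm} describe the band maps and show that they commute. Invariance (Theorem \ref{thm_inv}) is proved in Section \ref{sec_Kh}, and detection (Theorem \ref{thm_det}) in Section \ref{sec_det}.

\section{Notation}\label{sec_notation}

Let $\Sigma$ be an oriented surface, not necessarily closed or compact. Until Section \ref{sec_det} we work over $\bZ[\lambda]$. A commutative ring $R$ with a chosen element $\lambda$ is obtained by base change.

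For a contractible circle $\ga\subset\Sigma$, let $V(\ga)$ be free on $\bfv_+,\bfv_-$. For an \emph{essential} (non-contractible) circle, let $V(\ga)$ be free on symbols $\bfv_o$, one for each orientation $o$ of $\ga$. For an embedded closed $1$--manifold $c$, let $V(c)$ be the tensor product over its components.

A \emph{band} $b$ is a rectangle in $\Sigma$ that meets $c$ exactly in two opposite sides, its \emph{feet}. Replacing the feet by the other two sides gives $c_b$, and we also regard $b$ as a band attached to $c_b$. An orientation $o$ of $c$ is \emph{compatible} with $b$ if $b$ lies on the right of $o$ at both feet, or on the left at both feet. It then induces a compatible orientation $o_b$ of $c_b$, with $b$ on the opposite side. The assignment $o\mapsto o_b$ is a bijection on compatible orientations.

A band merges two circles, splits one circle, or turns one circle into another. The last case occurs exactly when there is no compatible orientation.

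\section{Band surgery homomorphisms}\label{sec_band}

We first restate the definition of $T_\lambda(b)\colon V(c)\to V(c_b)$ from \cite{LXZ23}. The map is zero if $b$ turns one circle into another. Otherwise $b$ merges $\ga_1,\ga_2$ into $\ga$, or splits $\ga$ into $\ga_1,\ga_2$. The map is then the identity on the other circles, and on these three it is given as follows.

\begin{enumerate}
\item[(T1)] Suppose one of $\ga_1,\ga_2$ is contractible. Call it $\delta$ and call the other $\ga'$. Then $\ga'$ is isotopic to $\ga$. Identify $V(\ga')$ with $V(\ga)$, matching orientations along common arcs in the essential case. Put $X\bfv_+=\bfv_-$ and $X\bfv_-=X\bfv_o=0$. With the factor $V(\delta)$ written first, the merge and the split are
\[
\bfv_+\ot z\mapsto z,\quad \bfv_-\ot z\mapsto Xz;
\qquad z\mapsto \bfv_-\ot z+\bfv_+\ot Xz.
\]
If both circles are contractible, these are Khovanov's maps for either choice of $\delta$.
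\item[(T2)] Suppose $\ga_1,\ga_2$ are essential and $\ga$ is contractible. The merge sends the two compatible orientations to $\bfv_-$ and the others to zero. The split sends $\bfv_+$ to the sum of the two compatible orientations, and $\bfv_-$ to zero.
\item[(T3)] Suppose all three circles are essential. Then $\bfv_o\mapsto\lambda\bfv_{o_b}$ if $b$ is on the right of $o$ at both feet, and $\bfv_o\mapsto0$ otherwise.
\end{enumerate}

Deleting a point from a spherical component does not change these maps. So we may assume that each contractible circle $\delta$ bounds a unique disk $D_\delta$. Let $\delta^+$ be the orientation with $D_\delta$ on its left, and let $\delta^-$ be the opposite one.

Let $W(c)$ be the free $\bZ[\lambda^{\pm1},\mu^{\pm1}]$--module on the orientations of $c$. Fix a reference orientation $r$ of $c$. For an orientation $o$ of a component, put $\epsilon(o)=1$ if it agrees with $r$, and $\epsilon(o)=-1$ otherwise. On an essential circle set $\bfv_o=o$. On a contractible circle $\delta$, with $\sigma=\epsilon(\delta^-)$, set
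\begin{equation}\label{eq_basis}
\bfv_+=\lambda^{-1}\delta^++\sigma\mu^{-1}\delta^-,
\qquad \bfv_-=\lambda\delta^-.
\end{equation}
Writing $t=\lambda\mu$, we have
\begin{equation}\label{eq_other}
-\sigma\mu\,\delta^+=\bfv_--\sigma t\,\bfv_+.
\end{equation}
The tensor products of these vectors form a basis of $W(c)$. Let $\Lambda(c,r)$ be their span over $\bZ[\lambda,\mu]$, so that $\Lambda(c,r)/\mu=V(c)$.

Suppose $r$ is compatible with $b$. If $o$ is also compatible, then $\epsilon(o)$ has the same value at both feet. Using this value, define $U(b)\colon W(c)\to W(c_b)$ by
\begin{equation}\label{eq_U}
U(b)\,o=
\begin{cases}
\lambda\,o_b&\text{if $b$ is on the right of $o$ at both feet,}\\
\epsilon(o)\mu\,o_b&\text{if $b$ is on the left of $o$ at both feet,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lem_model}
The map $U(b)$ takes $\Lambda(c,r)$ into $\Lambda(c_b,r_b)$, and it reduces to $T_\lambda(b)$ modulo $\mu$.
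\end{lem}

\begin{proof}
For $\sigma=\pm1$, let $X_\sigma$ be $\sigma t$ times the projection of $W(\ga)$ onto the orientation of sign $\sigma$. Then $X_+-X_-=t$. If $\ga$ is contractible and $\sigma=\epsilon(\ga^-)$, then \eqref{eq_basis} gives $X_\sigma\bfv_+=\bfv_-$ and $X_\sigma\bfv_-=\sigma t\bfv_-$. If $\ga$ is essential, both operators are divisible by $t$. In either case, $X_+$ and $X_-$ preserve the lattice and reduce to $X$.

In case (T1), choose $\delta$ so that $b$ lies outside $D_\delta$. This is possible: if $b$ lies in the disk of one circle, then so does the other circle, and we take the inner one. The isotopy across $b\cup D_\delta$ identifies $W(\ga')$ with $W(\ga)$, respecting signs and bases. The band is on the right of $\delta^+$ and on the left of $\delta^-$. Put $\sigma=\epsilon(\delta^-)$.

For a merge, exactly one of $\delta^+\ot o$ and $\delta^-\ot o$ is compatible. It is the first, with weight $\lambda$, if $\epsilon(o)=-\sigma$. It is the second, with weight $\sigma\mu$, if $\epsilon(o)=\sigma$. Hence
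\[
\bfv_+\ot z\mapsto z,\qquad \bfv_-\ot z\mapsto X_\sigma z.
\]
For a split, $o$ maps to $\lambda\delta^-\ot o$ if $\epsilon(o)=\sigma$, and to $-\sigma\mu\delta^+\ot o$ otherwise. By \eqref{eq_other}, this is
\[
z\mapsto\bfv_-\ot z+\bfv_+\ot X_{-\sigma}z.
\]

In case (T2), the band lies outside $D_\ga$, because $\ga_1,\ga_2$ are essential. Put $\sigma=\epsilon(\ga^-)$. The merge sends the compatible orientations to $\lambda\ga^-=\bfv_-$ and $-\sigma\mu\ga^+=\bfv_--\sigma t\bfv_+$. The split has weight $\lambda$ on $\ga^+$ and weight $\sigma\mu$ on $\ga^-$. So it sends $\bfv_+$ to the sum of the compatible orientations, and $\bfv_-$ to $\sigma t$ times one of them.

Case (T3) is \eqref{eq_U} with $\mu=0$.
\end{proof}

\section{Commutativity of band surgery homomorphisms}\label{sec_comm}

\begin{prop}\label{prop_comm}
If $b_1,b_2$ are disjoint bands attached to $c$, then
\[
T_\lambda(b_2)T_\lambda(b_1)=T_\lambda(b_1)T_\lambda(b_2).
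\]
\end{prop}

\begin{proof}
Suppose first that some orientation of $c$ is compatible with both bands. Use it, and the orientations it induces, as references. The weight of a band in \eqref{eq_U} depends only on the orientations at its feet, and the other surgery leaves these unchanged. So $U(b_1)$ and $U(b_2)$ commute, and Lemma \ref{lem_model} gives the result.

Suppose now that there is no such orientation. We show that $T_\lambda(b_2)T_\lambda(b_1)=0$; the other composite then vanishes by symmetry. We may assume that each step is a merge or a split. On $c_{b_1}$, each band then admits a compatible orientation, and it imposes a condition only if it joins two different circles. The two conditions conflict, so both bands join the same circles $\ga_1,\ga_2$. Moreover, they are attached to the same side of one circle, say $\ga_1$, and to opposite sides of $\ga_2$.

Running through both bands and alongside the circles, we obtain a loop that misses $\ga_1$ and crosses $\ga_2$ once. Thus $\ga_2$ is essential. So are the initial and final circles, which are homologous to $\ga_1+\ga_2$ modulo $2$. If $\ga_1$ is contractible, the split labels it $\bfv_-$, and the merge kills the result. If $\ga_1$ is essential, both steps are of type (T3). The output of the first is compatible with $b_1$, hence not with $b_2$, and the second kills it.
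\end{proof}

\section{Khovanov homology}\label{sec_Kh}

Let $D$ be a diagram of an oriented link $L\subset(-1,1)\times\Sigma$, with $n_+$ positive and $n_-$ negative crossings. Let $D_v$ denote its resolutions. Give $C(D)=\bigoplus_vV(D_v)$ the differential formed from the maps $T_\lambda(b)$ with the usual edge signs. Its square is zero by Proposition \ref{prop_comm}.

The homological degree of a generator is $|v|$, and its quantum degree is $|v|+\#\bfv_+-\#\bfv_-$. We give $\lambda$ quantum degree $-1$. A third degree is the class in $H_1(\Sigma;\bZ)$ of the oriented essential circles. The differential preserves the last two degrees.

\begin{thm}\label{thm_inv}
The chain homotopy type of $C(D)[-n_-]\{n_+-2n_-\}$, graded by $\bZ\oplus\bZ\oplus H_1(\Sigma;\bZ)$, depends only on $L$. Hence its homology $\SiKh_\lambda(L;R)$ after base change is a link invariant for every $R$ and every $\lambda\in R$.
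\end{thm}

\begin{rem}
No degree is assigned to $\lambda$ in \cite{LXZ23}, but one is needed to make (T3) homogeneous. If $\lambda$ is specialized to a non-zero scalar of degree zero, the quantum grading becomes an invariant filtration.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_inv}]
We follow Bar-Natan \cite{BN}. Any two choices of edge signs differ by a coboundary on the cube, so they give isomorphic complexes. Write $\langle\tau\rangle$ for the complex obtained by putting a tangle $\tau$ in the disk of a Reidemeister move. Let $e_i$ be the cup-cap tangle, let $\sigma_i$ be the crossing whose $0$--smoothing is the identity, and let $s_i\colon\langle1\rangle\to\langle e_i\rangle$ be the band map. For a small circle $\delta$, rule (T1) shows that the merge $m$ is the identity on the $\bfv_+$ summand, and that the $\bfv_-$ component of the split is the identity.

For the first move, the complex is the cone of such a merge or split. Cancelling the identity component leaves the complex without the kink.

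For the second move, the complex has the form
\[
\langle e_i\rangle\longrightarrow
\langle1\rangle\oplus\big(V(\delta)\ot\langle e_i\rangle\big)
\xrightarrow{\ (s_i,\,-m)\ }\langle e_i\rangle.
\]
The formula $G_i(z)=(z,\bfv_+\ot s_iz)$ defines an injective chain map from $\langle1\rangle$. Its cokernel is $\langle e_i\rangle\to V(\delta)\ot\langle e_i\rangle\to\langle e_i\rangle$, which is contractible by the two identity components. All these complexes are bounded and free, so $G_i$ is a homotopy equivalence.

Given the second move, it suffices for the third to compare $\sigma_1^{-1}\sigma_2\sigma_1$ with $\sigma_2\sigma_1\sigma_2^{-1}$. Their complexes are the cones of
\[
\langle\sigma_1^{-1}\sigma_1\rangle\to\langle\sigma_1^{-1}e_2\sigma_1\rangle,
\qquad
\langle\sigma_2\sigma_2^{-1}\rangle\to\langle\sigma_2e_1\sigma_2^{-1}\rangle.
\]
A planar isotopy identifies the targets, after a change of sign on the last vertex of the square. Precompose the two maps with $G_1$ and $G_2$ respectively. Since $m(\bfv_+\ot z)=z$, both become $z\mapsto(s_1z,s_2z)$, with values in the middle term $\langle e_1\rangle\oplus\langle e_2\rangle$. So the cones are homotopy equivalent.

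All the maps used are homogeneous, with the same degrees as in ordinary Khovanov homology. The usual shifts therefore make the equivalences preserve degrees.
\end{proof}

\section{Detection of embedded knots}\label{sec_det}

Let $\bF=\bZ/2$.

\begin{thm}\label{thm_det}
Let $\Sigma$ have genus zero, and let $L\subset(-1,1)\times\Sigma$ be a non-empty link. Then $\dim\SiKh_1(L;\bF)\ge2$, with equality if and only if $L$ is isotopic to a simple closed curve in $\{0\}\times\Sigma$.
\end{thm}

The complex is a tensor product over the components of $\Sigma$, so we may assume that $\Sigma$ is connected. Puncture $\Sigma$ if it is a sphere. Then pass to a compact connected $\pi_1$--injective subsurface containing a diagram $D$ of $L$. If necessary, delete one more small disk near the boundary. These steps leave the complex unchanged, and it suffices to prove the theorem for the smaller surface. Thus we may take $\Sigma$ to be a rectangle $Q$ with holes around points $p_1,\dots,p_n$ on a horizontal line, where $n$ is odd.

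Draw the vertical line through each $p_i$, avoiding the crossings of $D$. Let it pass over $D$ above $p_i$ and under $D$ below $p_i$. The resulting diagram $\tau(D)$ represents the tangle
\[
L\cup\big([-1,1]\times\{p_1,\dots,p_n\}\big)\subset[-1,1]\times Q.
\]
Define $\tau(c)$ in the same way for an embedded $c\subset\Sigma$. Direct all the lines the same way, so that a counterclockwise circle around a hole links its line negatively.

\subsection{A complex for tangles}

Let $\tau$ be a tangle diagram consisting of closed components and $n$ arcs that cross $Q$ in the chosen direction. An orientation of $\tau$ will mean an orientation of its closed components. Let $\hat\tau$ be the annular closure. Consider the Bar-Natan complex \cite{BN} of $\hat\tau$ as a diagram in the plane. It is built from
\[
A=\bF[h][x]/(x^2+hx),\qquad
\Delta(1)=1\ot x+x\ot1+h\,1\ot1,\quad \Delta(x)=x\ot x.
\]
The two \emph{labels} $y=x$ and $y=x+h$ satisfy $y^2=hy$ and $\Delta y=y\ot y$, and their product is zero.

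Color the regions of $\hat\tau$ like a checkerboard, with the unbounded region white. Given an orientation $o$ of $\hat\tau$, label an edge $x$ if the region on its left is black, and $x+h$ otherwise. The labels define a cycle $s_o$ in the oriented resolution. After $h$ is inverted, the classes $[s_o]$ form a basis of the homology \cite{Lee,Tur}.

The chosen direction gives alternating labels $y_1,\dots,y_n$ to the $n$ closing arcs. Let $\Pi$ be the chain map that multiplies by $y_i$ on the $i$th closing arc, for every $i$. Let $S(\tau)$ be its image. If a resolution of $\tau$ has a \emph{turnback}, meaning an arc with both ends on one side of $Q$, then some arc joins adjacent endpoints, and $\Pi$ vanishes there. Every other resolution contributes a factor $A$ for each closed circle of the resolved tangle, while its through strands carry the fixed labels $y_i$. Define the \emph{internal degree} by $\deg1=1$ and $\deg x=-1$ on these closed circles, and $\deg h=-2$. We use four properties.

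\begin{enumerate}
\item[(S1)] The complex $S(\tau)/h$ computes $\AKh(\hat\tau,-n;\bF)$, the annular Khovanov homology in annular degree $-n$. Indeed, it is spanned by the states with $n$ essential circles all labeled $x$. This is the sutured Khovanov complex of $\tau$; compare \cite{GW}.
\item[(S2)] Under stacking, $S(\tau\tau')=S(\tau)\ot S(\tau')$, because a stacked resolution is free of turnbacks exactly when both halves are. This identification respects internal degrees and the cycles $s_o$. For a braid, $S=\bF[h]$ in internal degree zero.
\item[(S3)] The module $H(S(\tau))[h^{-1}]$ has basis $[s_o]$, indexed by the orientations of $\tau$. Indeed, $h^{-n}\Pi$ is an idempotent that selects the orientations of $\hat\tau$ with the chosen direction on the arcs.
\item[(S4)] An isotopy of tangles induces an isomorphism on $H(S)$. After $h$ is inverted, it preserves the line spanned by each $[s_o]$. On that line it preserves the sum of the internal degree and the writhe of $o$.
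\end{enumerate}

To see (S4), recall that the Reidemeister equivalences and homotopies of \cite{BN} are local. They commute with multiplication by $x$ at points outside the disk of the move, so they restrict to $S$. Choose such a point on each component. The lines spanned by the $[s_o]$ are the joint eigenspaces of these operators, and hence are preserved. On the line of $[s_o]$, the usual quantum degree for the orientation $o$ is the internal degree plus the writhe minus $n$.

\subsection{Embedded curves}

Specialize Section \ref{sec_band} to $\bF[h]$ by setting $\lambda=1$ and $\mu=h$. The signs disappear, so the lattice $\Lambda(c)$ needs no reference orientation. For an orientation $o$ of $c$, let $\rho(o)$ be its rotation number in $Q$, the number of counterclockwise circles minus the number of clockwise ones.

\begin{lem}\label{lem_curves}
There is an $\bF[h]$--linear isomorphism $\Phi_c\colon\Lambda(c)\to H(S(\tau(c)))$ which, after $h$ is inverted, sends each orientation $o$ to the multiple $h^j[s_o]$ of internal degree $\rho(o)$.
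\end{lem}

\begin{proof}
Move the components of $c$ to different heights. Each can be carried to a convex circle by an isotopy of $Q$ whose final map permutes the $p_i$. So $\tau(c)$ is isotopic to a product of tangles $\beta\,\tau(\ga)\,\beta^{-1}$, where $\beta$ is a braid and $\ga$ is a convex circle that surrounds $k\ge0$ consecutive holes and meets only their lines. For each orientation, the old and new diagrams have the same writhe, namely twice the linking number of $c$ with the strands. By (S2), (S4), and the K\"unneth formula, it suffices to treat $c=\ga$.

If $k=0$, the homology is $A$. The cycles of the clockwise and counterclockwise orientations are $y$ and $y+h$, for some label $y$. The prescribed map sends $\ga^-$ to $y$ and $\ga^+$ to $h^{-1}(y+h)$. By \eqref{eq_basis}, it sends $\bfv_+,\bfv_-$ to the basis $1,y$.

If $k\ge1$, there are two rows of $k$ crossings. A smoothing in the upper row turns the upper end of a line to the left or to the right. To avoid a turnback, the first $a$ ends must turn left and the rest right, for some $0\le a\le k$. The lower row gives a number $a'$ in the same way. Between the rows, $\ga$ and its $k$ lines pass through $k+2$ points, which we number $0,\dots,k+1$. The upper half of the resolution joins $a$ to $a+1$, and the lower half joins $a'$ to $a'+1$. So there is no turnback exactly when $|a-a'|\le1$, and there is a closed circle exactly when $a=a'$.

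The states $(0,0)$ and $(k,k)$ are the two oriented resolutions. For either orientation all crossings have the same sign, so these states are the two ends of the cube. The clockwise one comes first, since its crossings are positive. Thus $S(\tau(\ga))$ is
\[
A\longrightarrow\bF[h]^2\longrightarrow A\longrightarrow\cdots
\longrightarrow\bF[h]^2\longrightarrow A,
\]
with $k+1$ copies of $A$. In each block $A\to\bF[h]^2\to A$, the circle merges into one strand and splits off on its other side. If that strand has label $y$, the maps are
\[
z\mapsto(\eta(z),\eta(z)),\qquad (u,u')\mapsto(u+u')y,
\]
where $zy=\eta(z)y$. The map $\eta\colon A\to\bF[h]$ is onto, and its kernel is spanned by $y+h$. Since the labels alternate, the complex is exact except at its ends. At the first end the homology is free on a label, of degree $-1$. At the last end it is free on the class of $1$, of degree $1$. These are the required multiples of the clockwise and counterclockwise classes.
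\end{proof}

\begin{prop}\label{prop_bound}
If $L$ has $\ell$ components and $\tau=\tau(D)$, then
\[
2^\ell\le\dim\AKh(\hat\tau,-n;\bF)\le\dim\SiKh_1(L;\bF).
\]
\end{prop}

\begin{proof}
The first inequality follows from (S1), (S3), and the universal coefficient theorem.

Let $b$ be a band attached to $c$ away from the vertical lines. We claim that $\Phi$ carries $U(b)$ to the saddle map on $H(S)$. If $o$ is not compatible with $b$, its feet have different labels, and the saddle kills $s_o$. If $o$ is compatible, the labels agree, and the saddle sends $s_o$ to $s_{o_b}$ or $hs_{o_b}$. So the two maps agree on $o$ up to a power of $h$, and it remains to compare degrees. The saddle has internal degree $-1$. Surgery lowers the rotation number by one if $b$ is on the right, where $U(b)$ has weight $1$. It raises the rotation number by one if $b$ is on the left, where the weight is $h$. Hence $U(b)$ also has degree $-1$, which proves the claim.

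Filter $S(\tau)/h$ by the number of $1$--smoothings at the crossings of $D$. By Lemma \ref{lem_curves}, each $H(S(\tau(D_v)))$ is free over $\bF[h]$, so its formation commutes with reduction modulo $h$. The first page of the spectral sequence is therefore
\[
\bigoplus_vH\big(S(\tau(D_v))/h\big)=\bigoplus_v\Lambda(D_v)/h.
\]
By the claim and Lemma \ref{lem_model}, its differential is given by the maps $T_1(b)$ over $\bF$. So the second page is $\SiKh_1(L;\bF)$, and the second inequality follows from (S1).
\end{proof}

\subsection{Proof of Theorem \ref{thm_det}}\label{subsec_proof}

Let $\AHI$ denote annular instanton homology. Write $\SHI(L)$ for the singular sutured instanton homology of $([-1,1]\times\Sigma,\{0\}\times\partial\Sigma,L)$. Both have complex coefficients. We quote the following results.

\begin{enumerate}
\item[(I1)] For every annular link $J$ and every $i$, we have $\dim\AHI(J,i)\le\dim\AKh(J,i;\bC)$ \cite[Theorem 5.16]{Xie}.
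\item[(I2)] For $\tau=\tau(D)$, we have $\AHI(\hat\tau,n)\cong\SHI(L)$. Indeed, since $n$ is odd, the left side is by definition the sutured instanton homology of the tangle $\tau$ in $[-1,1]\times Q$ \cite[Definition 7.6 and Proposition 2.1]{XZ}. Drilling out the vertical arcs and adding a meridional suture for each leaves this group unchanged \cite[Lemma 7.10 and its proof]{XZ}.
\item[(I3)] If $\Sigma$ is compact and connected with non-empty boundary, and $\dim\SHI(L)\le2$, then the non-empty link $L$ is isotopic to a knot in $\{0\}\times\Sigma$ \cite[Theorem 1.3]{LXZ22}.
\end{enumerate}

Proposition \ref{prop_bound} gives the lower bound. A simple closed curve has a diagram without crossings, so its homology has dimension two.

Conversely, suppose that $\dim\SiKh_1(L;\bF)=2$. Annular Khovanov homology is symmetric in the annular degree, because (T1) and (T2) are unchanged when all orientations are reversed. By (I2), (I1), the universal coefficient theorem, and Proposition \ref{prop_bound},
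\[
\dim\SHI(L)=\dim\AHI(\hat\tau,n)
\le\dim\AKh(\hat\tau,-n;\bC)
\le\dim\AKh(\hat\tau,-n;\bF)\le2.
\]
Now (I3) completes the proof. \qed

\end{document}
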